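\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\I}{\mathbb I}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathsf K}
\newcommand{\Lt}{\mathcal L_t}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\D}{\mathfrak D}
\newcommand{\E}{\mathfrak E}
\newcommand{\eps}{\mathrel{\varepsilon}}

\title{Modal Definability in Topology:\\ A Proof without Saturated Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the topological
  Goldblatt--Thomason theorem of ten Cate, Gabelaia and Sustretov. One
  explicit construction takes the place of compactness, saturated models
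  and good ultrafilters. The same construction yields their topological
  van Benthem theorem.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

When $\Box$ is read as the interior operator, a modal formula expresses a
property of topological spaces. Ten Cate, Gabelaia and Sustretov
\cite{tcgs} determined which properties expressible in the first-order
topological language $\Lt$ can be expressed modally. We give a new proof
of their main theorem, and obtain its companion on models along the way:

\medskip\noindent\textbf{Theorem \ref{t:main}.}
An $\Lt$-definable class of spaces is modally definable iff it is closed
under topological sums, open subspaces and interior images and reflects
Alexandroff extensions.

\medskip\noindent\textbf{Theorem \ref{t:vb}.}
The $\Lt$-formulas $\alpha(x)$ that are invariant under topo-bisimulations
are, up to equivalence, the standard translations of modal formulas.

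\medskip
The difficulty in the first theorem is the following. Given a space $X$
that validates the modal logic of a class $\K$, one must map a member of
$\K$ onto the Alexandroff extension $X^*$ by an interior map. We first find,
for each finite family of subsets of $X$, a member of $\K$ that imitates $X$
on that family. We then take a limit of these spaces whose points are
functions of \emph{finitely many} indices. Each basic open set of the limit
leaves some index unused, and that index lets us write down the points that
the open set has to contain. The proof uses the existence of ultrafilters
and the axiom of choice, and quotes no other result.

The proofs known to us of theorems of this kind for first-order definable
classes pass through saturated models. This method is due to Fine
\cite{fine}; see \cite{goldblatt} for its history. It is combined either
with Birkhoff's variety theorem \cite{gt} or with compactness \cite{vb93}.
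For spaces, the algebraic half was done by Gabelaia \cite{gabelaia}, and
$\Lt$ was brought in by Sustretov \cite{sustretov} and in \cite{tcgs}. The
latter paper develops a notion of saturation for $\Lt$ and obtains saturated
ultrapowers from the Keisler--Kunen theorem on good ultrafilters. Yamamoto
\cite{yamamoto} treats neighborhood frames by means of $\omega$-saturated
elementary extensions and algebraic duality. Recent relational work such as
\cite{zeng} also uses saturated ultrapowers.

We keep from \cite{fine,tcgs} the idea of sending a point to the ultrafilter
of those sets to which it belongs. Our formulas are of Jankov--Fine type,
and are close to the stable canonical formulas of \cite{bbi}. Our limit is
an iterated ultraproduct. This is a classical device
\cite{kochen,keisler63}, \cite[Section 6.5]{ck}, and Nelson \cite{nelson}
used its iteration over finite sets to obtain idealization. Our contribution
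is the direct argument that results from putting these together.

\subsubsection*{Outline of the paper}

Section~\ref{s:prelim} fixes the definitions. Section~\ref{s:basic} proves
both theorems; the work is in Sections~\ref{s:approx} and~\ref{s:limit}.
Section~\ref{s:interlude}, on which nothing else depends, treats the other
closure hypotheses considered in \cite{tcgs} and explains why an ordinary
ultrapower requires more. Section~\ref{s:discussion} compares the proofs.
Results of \cite{tcgs} are numbered as in its arXiv version.

\section{Preliminaries}\label{s:prelim}

\subsection{Topological spaces}

Spaces are non-empty, and $\I$ and $\C$ denote interior and closure. A map
is \emph{interior} if it is continuous and open. An \emph{interior image} of
a space is its image under an interior surjection.

An \emph{interior algebra} is a Boolean algebra $B$ with an operator $\Box$
such that $\Box1=1$, $\Box(a\wedge b)=\Box a\wedge\Box b$ and
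$\Box\Box a=\Box a\le a$. We put $\Diamond a=-\Box{-a}$ and call $a$
\emph{open} if $\Box a=a$. Every space $X$ has an interior algebra
$X^+=(\wp(X),\I)$.

\begin{defn}[Alexandroff extensions]
  A filter of $B$ is \emph{open} if it is closed under $\Box$. The space
  $B_+$ consists of the ultrafilters of $B$, with the topology generated by
  the sets $\{u\mid\mathcal F\subseteq u\}$ for open filters $\mathcal F$.
  The \emph{Alexandroff extension} of $X$ is $X^*=(X^+)_+$. A class $\K$
  \emph{reflects} Alexandroff extensions if $X^*\in\K$ implies $X\in\K$.
\end{defn}

\subsection{The basic modal language}

Modal formulas are built from $\top$ and countably many letters using
$\neg$, $\wedge$ and $\Box$. A \emph{model} $(X,\nu)$ is a space with a
valuation of the letters in $\wp(X)$. The truth set $\nu(\phi)$ is computed
in $X^+$, and $X\models\phi$ means that $\nu(\phi)=X$ for all $\nu$. We
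write $\Log(\K)$ for the set of formulas valid in all members of $\K$. The
class $\K$ is \emph{modally definable} if it consists of the spaces
validating some set of formulas.

\subsection{The language $\Lt$}

The language $\Lt$ \cite{fz} has variables $x,y,\dots$ for points and
$U,V,\dots$ for open sets. Its atoms are $\top$, $x=y$, $x\eps U$ and
$P_p(x)$, where $P_p$ denotes $\nu(p)$.\footnote{As in \cite{fz}, there is
no atom $U=V$. The grammar in \cite{tcgs} lists one, but it must be omitted
from $\Lt$ for the base invariance used there (Theorem 2.3) to hold.}
Formulas are formed using $\neg$, $\wedge$, $\exists x$ and the rule
\[
  \text{if $\beta$ is negative in $U$, then }
  \exists U.(x\eps U\wedge\beta)\text{ is a formula.}
\]
Here \emph{negative} means that each free occurrence of $U$ lies under an
odd number of negations. Such a $\beta$ stays true when the value of $U$
shrinks. The dual quantifier is treated as an abbreviation.

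A class of spaces is \emph{$\Lt$-definable} if it is defined by a set of
$\Lt$-sentences without predicates $P_p$. The \emph{standard translation}
$ST_x$ sends $p$ to $P_p(x)$, commutes with the Boolean connectives, and
sends $\Box\phi$ to
$\exists U.(x\eps U\wedge\forall y.(y\eps U\to ST_y(\phi)))$. Thus
$ST_x(\phi)$ defines $\nu(\phi)$.

\section{The basic modal language}\label{s:basic}

\subsection{Validity preserving operations}

We begin with two standard facts, whose proofs are included for
completeness. For $u,v\in B_+$, write $u\sqsubseteq v$ if every open member
of $u$ belongs to $v$. This is a preorder.

\begin{lem}\label{l:order}
  The open subsets of $B_+$ are exactly the $\sqsubseteq$-upsets. Moreover,
  $u\sqsubseteq v$ iff $\Diamond a\in u$ for all $a\in v$.
\end{lem}

\begin{proof}
  Let $\mathcal F$ be an open filter with
  $\mathcal F\subseteq u\sqsubseteq v$. For $a\in\mathcal F$ we have
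  $\Box a\in u$, so $\Box a\in v$ and $a\in v$. Hence open sets are upsets.
  Conversely, the open members of $u$ generate an open filter, whose
  extensions form the set $\{v\mid u\sqsubseteq v\}$. Hence upsets are open.

  If $u\sqsubseteq v$ and $\Diamond a\notin u$, then the open element
  $\Box{-a}$ lies in $u$ and so in $v$, whence $a\notin v$. If
  $u\not\sqsubseteq v$, take an open $b\in u\setminus v$. Then $-b\in v$,
  while $\Diamond{-b}=-b\notin u$.
\end{proof}

\begin{prop}\label{p:easy}
  Truth at a point is unchanged by restricting a model to an open subspace
  containing that point. Every modally definable class is closed under open
  subspaces, sums and interior images and reflects Alexandroff extensions.
\end{prop}

\begin{proof}
  Suppose a Boolean homomorphism $h:\wp(X)\to\wp(Y)$ commutes with $\C$. By
  induction, $(h\circ\nu)(\phi)=h(\nu(\phi))$. So if $h$ is injective, then
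  $Y\models\phi$ implies $X\models\phi$.

  If $f:Y\to X$ is interior, then $f^{-1}$ commutes with $\C$, because the
  images of the open neighborhoods of $y$ form a neighborhood base at
  $f(y)$. Taking $f$ to be an inclusion gives the first assertion, and with
  it closure under open subspaces and sums. Taking $f$ to be onto gives
  closure under interior images.

  Finally, $A\mapsto A^*=\{u\in X^*\mid A\in u\}$ is a Boolean embedding. By
  Lemma~\ref{l:order}, $u\in\C(A^*)$ iff some $v\sqsupseteq u$ contains $A$,
  and this implies $\C A\in u$. Conversely, if $\C A\in u$, then $A$ meets
  every open member of $u$, so some ultrafilter contains these members
  together with $A$. Thus $\C(A^*)=(\C A)^*$.
\end{proof}

\subsection{Finite approximations}\label{s:approx}

\begin{defn}[Approximating families]
  Let $B$ be an interior algebra and $I$ the set of its finite subsets. An
  \emph{approximating family} for $B$ consists of spaces $Y_i$ and Boolean
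  homomorphisms $h_i:B\to\wp(Y_i)$, for $i\in I$, such that
  \[
    h_i(\Diamond a)=\C\,h_i(a)\qquad\text{for all }a\in i.
  \]
  It is \emph{faithful} if $h_i(a)\ne\emptyset$ for all non-zero $a\in i$.
\end{defn}

The next lemma is the only place where the hypothesis $X\models\Log(\K)$ is
used.

\begin{lem}\label{l:approx}
  Let $\K$ be closed under open subspaces and finite sums, and let
  $X\models\Log(\K)$. Then $X^+$ has a faithful approximating family with
  all $Y_i\in\K$.
\end{lem}

\begin{proof}
  Fix a finite $i\subseteq\wp(X)$. Choose distinct letters $p_A$ for
  $A\in i$, and interpret $p_A$ in $X$ as $A$. For $x\in X$, let $\chi_x$ be
  the conjunction of those formulas
  $p_A,\neg p_A,\Diamond p_A,\neg\Diamond p_A$ $(A\in i)$ that are true at
  $x$. There are only finitely many formulas $\chi_x$, and their disjunction
  $\delta$ is true throughout $X$.

  Each $\chi_x\wedge\Box\delta$ is true at $x$, so its negation is not in
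  $\Log(\K)$. It is therefore true at a point of some model on a member of
  $\K$. Restrict that model to an open neighborhood of the point on which
  $\delta$ holds, and form the sum of these finitely many restrictions. We
  obtain a model $(Y_i,\mu)$ with $Y_i\in\K$ in which $\delta$ is true
  everywhere and each $\chi_x$ is true somewhere.

  Choose $g:Y_i\to X$ so that $\chi_{g(y)}$ is true at $y$, for every $y$.
  Then for $A\in i$,
  \[
    g^{-1}(A)=\mu(p_A)\qquad\text{and}\qquad
    g^{-1}(\C A)=\mu(\Diamond p_A)=\C\,g^{-1}(A).
  \]
  If $x\in A\in i$, then $p_A$ is a conjunct of $\chi_x$, so
  $\mu(p_A)\neq\emptyset$. Hence $h_i=g^{-1}$ is as required.
\end{proof}

\subsection{The limit of an approximating family}\label{s:limit}

Fix an approximating family $(Y_i,h_i)_{i\in I}$ for $B$. The sets
$\{i\in I\mid a\in i\}$, for $a\in B$, have the finite intersection property.
Let $\D$ be an ultrafilter on $I$ containing them, and write $\forall^\D i$
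for ``the set of $i$ such that \dots\ belongs to $\D$''.

We work with sequences $s=(s_0,s_1,\dots)\in I^\omega$, and abbreviate
$Y_{s_0}$ and $h_{s_0}$ to $Y_s$ and $h_s$. A function of $s$, or a condition
on $s$, is \emph{finitary} if for some $n$ it depends only on
$s_0,\dots,s_n$. Such a condition $S$ holds \emph{almost everywhere} (a.e.)
if
\[
  \forall^\D s_n\ \cdots\ \forall^\D s_1\ \forall^\D s_0\ \ S(s).
\]
Increasing $n$ only adds vacuous quantifiers, so the choice of $n$ does not
matter. Note that \emph{later coordinates are quantified further out}. Three
facts follow at once from the definition.
\begin{itemize}
\item[(A1)] ``A.e.'' commutes with the Boolean connectives, and a condition
  true for all $s$ holds a.e.
\item[(A2)] For each $a\in B$ and each $n$, we have $a\in s_n$ a.e.
\item[(A3)] If $S$ depends only on $s_0,\dots,s_n$, and holds a.e.\ whenever
  $s_n$ is replaced by a fixed element of $I$, then $S$ holds a.e.
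\end{itemize}

\begin{defn}[The limit space]
  The points of $Z$ are the finitary functions $y$ with $y(s)\in Y_s$, two
  of them being identified if they agree a.e. A \emph{box} is a finitary
  function $O$ such that each $O(s)$ is open in $Y_s$. The topology of $Z$
  has as a base the sets
  \[
    [O]=\{y\in Z\mid y(s)\in O(s)\text{ a.e.}\}.
  \]
  If the $Y_i$ carry valuations $\nu_i$, we give $Z$ the valuation
  $\nu(p)=\{y\mid y(s)\in\nu_{s_0}(p)\text{ a.e.}\}$.
\end{defn}

By (A1) these sets are well defined. The sets $[O]$ do form a base, since
they include $Z$ and are closed under binary intersections. The usual proof
of \L o\'s's theorem applies to $Z$.

\begin{lem}\label{l:los}
  For every $\Lt$-formula $\alpha$, points $\bar y$ and boxes $\bar O$,
  \[
    (Z,\nu)\models\alpha(\bar y,[\bar O])\quad\text{iff}\quad
    (Y_s,\nu_{s_0})\models\alpha(\bar y(s),\bar O(s))\ \text{ a.e.}
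  \]
\end{lem}

\begin{proof}
  We use induction on $\alpha$. Atoms are handled by the definitions, and
  connectives by (A1).

  For $\exists x.\beta$, a witness in $Z$ gives witnesses a.e.\ by the
  induction hypothesis. Conversely, choose a witness $y(s)\in Y_s$ whenever
  there is one, and any point otherwise. Let this choice depend only on
  $s_0$ and the coordinates on which $\bar y$ and $\bar O$ depend. Then $y$
  is finitary, and if witnesses exist a.e., it is a witness in $Z$.

  For $\exists U.(x\eps U\wedge\beta)$ the argument is the same, with boxes
  in place of points. Indeed, $\beta$ is negative in $U$, so any witness in
  $Z$ can be shrunk to a basic neighborhood $[O]$ of the value of $x$.
\end{proof}

We come to the central step.

\begin{thm}\label{t:limit}
  The formula
  \[
    f(y)=\{a\in B\mid y(s)\in h_s(a)\text{ a.e.}\}
  \]
  defines an interior map $f:Z\to B_+$. If the family is faithful, then $f$
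  is onto.
\end{thm}

\begin{proof}
  Each $f(y)$ is an ultrafilter, by (A1) and because the $h_i$ are Boolean
  homomorphisms.

  \begin{quote}
    \emph{Claim:} Let $O$ be a box and $v\in B_+$. Suppose that, for each
    $a\in v$, the set $O(s)$ meets $h_s(a)$ a.e. Then $v=f(z)$ for some
    $z\in[O]$.

    \medskip\emph{Proof:} Take $n\geq1$ such that $O$ depends only on
    $s_0,\dots,s_{n-1}$. Put $b(i)=\bigwedge(v\cap i)$, which is a member of
    $v$ for each $i\in I$. As a function of $s_0,\dots,s_n$, choose
    \[
      z(s)\in O(s)\cap h_s\bigl(b(s_n)\bigr)\tag{$*$}
    \]
    whenever this set is non-empty, and any $z(s)\in Y_s$ otherwise. For
    each fixed value of $s_n$, the set is non-empty a.e.\ by assumption. So
    $(*)$ holds a.e.\ by (A3), and in particular $z\in[O]$. If $a\in v$,
    then $b(s_n)\le a$ a.e.\ by (A2), so $a\in f(z)$. Thus
    $v\subseteq f(z)$, and these ultrafilters are equal.
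  \end{quote}

  We now check the three properties, using Lemma~\ref{l:order} and the fact
  that, by (A2), $h_s(\Diamond a)=\C\,h_s(a)$ a.e.\ for each $a$.

  \begin{itemize}
  \item \emph{$f$ is open.} Let $y\in[O]$ and $f(y)\sqsubseteq v$. For
    $a\in v$ we have $\Diamond a\in f(y)$, so $y(s)\in O(s)\cap\C\,h_s(a)$
    a.e. Since $O(s)$ is open, it meets $h_s(a)$ a.e. By the Claim, $v$ lies
    in the image of $[O]$. That image is therefore an upset.

  \item \emph{$f$ is continuous.} Given $y$, put
    \[
      O(s)=Y_s\setminus
      \bigcup\{\C\,h_s(a)\mid a\in s_0,\ y(s)\notin\C\,h_s(a)\}.
    \]
    The union is finite, so $O$ is a box, and $y\in[O]$. Let $z\in[O]$ and
    $a\in f(z)$. Almost everywhere we have $a\in s_0$ and
    $z(s)\in O(s)\cap h_s(a)$, which forces $y(s)\in\C\,h_s(a)$. Hence
    $\Diamond a\in f(y)$. So $f$ maps $[O]$ into
    $\{v\mid f(y)\sqsubseteq v\}$, the least neighborhood of $f(y)$.

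  \item \emph{$f$ is onto if the family is faithful.} In that case
    $h_s(a)\ne\emptyset$ a.e.\ for each non-zero $a$, by (A2). So the Claim
    applies to the box $O(s)=Y_s$ and every $v\in B_+$.\qedhere
  \end{itemize}
\end{proof}

\subsection{Modal definability of $\Lt$-definable classes}

\begin{thm}[{\cite[Theorem 3.15]{tcgs}}]\label{t:main}
  An $\Lt$-definable class $\K$ of spaces is modally definable iff it is
  closed under topological sums, open subspaces and interior images and
  reflects Alexandroff extensions.
\end{thm}

\begin{proof}
  The conditions are necessary by Proposition~\ref{p:easy}. Assume that they
  hold, and let $X\models\Log(\K)$. Lemma~\ref{l:approx} gives a faithful
  approximating family for $X^+$ in $\K$. Its limit $Z$ belongs to $\K$ by
  Lemma~\ref{l:los}, and $X^*$ is an interior image of $Z$ by
  Theorem~\ref{t:limit}. So $X^*\in\K$, and therefore $X\in\K$. Thus
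  $\Log(\K)$ defines $\K$.
\end{proof}

The proof shows that closure under \emph{finite} sums is enough.

\subsection{Topological bisimulations}

A \emph{topo-bisimulation} \cite{aiello} between two models is a non-empty
relation $R$ such that related points satisfy the same letters, and images
and preimages of open sets under $R$ are open. The last requirement restates
the usual zig and zag clauses: the zig clause, for instance, says that each
point of $R[O]$ has a neighborhood inside $R[O]$.

\begin{thm}[{\cite[Theorem 3.4]{tcgs}}]\label{t:vb}
  An $\Lt$-formula $\alpha(x)$ is invariant under topo-bisimulations iff it
  is equivalent to $ST_x(\phi)$ for some modal formula $\phi$.
\end{thm}

\begin{proof}
  Modal formulas are invariant by induction. For the step from $\phi$ to
  $\Box\phi$, note that if $\phi$ holds on an open set $O$, then it holds on
  the open set $R[O]$, and symmetrically.

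  Now suppose that $\alpha$ is equivalent to no modal formula. Let $B$ be
  the interior algebra of modal formulas modulo equivalence in all models.
  For each finite $i\subseteq B$ there are pointed models $(Y_i,\nu_i,x_i)$
  and $(Y'_i,\nu'_i,x'_i)$ that agree on $i$, with $\alpha$ true in the
  first and false in the second. Otherwise $\alpha$ would be equivalent to a
  Boolean combination of members of $i$.

  The maps $\phi\mapsto\nu_i(\phi)$ and $\phi\mapsto\nu'_i(\phi)$ give two
  approximating families for $B$. Form their limits with the same $\D$, and
  let $f:Z\to B_+$ and $f':Z'\to B_+$ be the maps of Theorem~\ref{t:limit}.
  A letter $p$ is true at $y\in Z$ iff $p\in f(y)$, and likewise in $Z'$.
  Since $f$ and $f'$ are interior, the relation $f(y)=f'(y')$ carries open
  sets to open sets in both directions. By (A2) it relates the points
  $z(s)=x_{s_0}$ and $z'(s)=x'_{s_0}$, so it is a topo-bisimulation. By
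  Lemma~\ref{l:los}, $\alpha$ is true at $z$ and false at $z'$. Hence
  $\alpha$ is not invariant.
\end{proof}

\section{Interlude: ordinary ultrapowers}\label{s:interlude}

Corollary 4.2 of \cite{tcgs} replaces $\Lt$-definability by various closure
hypotheses. We recover these variants here. The one about ultrapowers does
use good ultrafilters, and we show where they come in.

Let $\E$ be an ultrafilter on a set $J$. The \emph{ultrapower} $Y^\E$ is
defined like $Z$, from arbitrary functions on $J$ with values in $Y$ or in
its topology, and with ``a.e.'' referring to $\E$. The \emph{natural map}
$f:Y^\E\to Y^*$ is given by $f(y)=\{A\mid y(j)\in A\text{ a.e.}\}$. For a
non-empty set $C$, consider the following property of $\E$.
\begin{itemize}
\item[$G(C)$:] For every map $m$ from the finite subsets of $C$ to $\E$,
  there are finite sets $e_j\subseteq C$ such that $j\in m(e_j)$ a.e., and
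  such that $c\in e_j$ a.e.\ for each $c\in C$.
\end{itemize}

This is a form of Keisler's goodness. The Keisler--Kunen theorem
(\cite{kunen}, \cite[Theorem 6.1.4]{ck}) provides, for each $C$, an
ultrafilter $\E$ with two properties. First, $\E$ contains a decreasing
sequence $(J_n)$ with empty intersection. Second, below every
order-reversing map from the finite subsets of $C$ to $\E$ there is a map
$m'$ into $\E$ with $m'(d\cup e)=m'(d)\cap m'(e)$.

Such an $\E$ satisfies $G(C)$. To see this, take $m'$ below
$e\mapsto J_{|e|}\cap\bigcap_{d\subseteq e}m(d)$ and put
$e_j=\{c\mid j\in m'(\{c\})\}$. Each non-empty finite $e\subseteq e_j$ has
$j\in J_{|e|}\cap m(e)$, so $e_j$ is finite, and $j\in m(e_j)$ unless $e_j$
is empty. Conversely, $G(C)$ gives the second property, with
$m'(e)=\{j\mid e\subseteq e_j,\ j\in m(e_j)\}$.

\begin{prop}\label{p:good}
  \begin{enumerate}
  \item If $\E$ satisfies $G(\wp(Y))$, then the natural map $Y^\E\to Y^*$ is
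    an interior surjection.
  \item For each non-empty set $C$ there is a space $Y$ for which the
    natural map is open only if $\E$ satisfies $G(C)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Repeat the proof of Theorem~\ref{t:limit} with $B=Y^+$, $Y_i=Y$ and
  $h_i$ the identity. The role of $s_0$ is played by the sets $e_j$ obtained
  for the constant map $m(e)=J$. Only the Claim used other coordinates. To
  prove it, apply $G(\wp(Y))$ to
  $m(e)=\{j\mid O(j)\text{ meets }\bigcap(v\cap e)\}$, and choose
  $z(j)\in O(j)\cap\bigcap(v\cap e_j)$ wherever possible.

  (2) Let $F$ be the set of finite subsets of $C$. Let $Y$ consist of $F$
  and a new point $p_S$ for each $S\subseteq F$, with basic open sets
  $\{e\}$ $(e\in F)$ and $\{p_S\}\cup S$. Given $m$, put
  \[
    S_j=\{e\mid j\in m(e)\},\qquad y(j)=p_{S_j},\qquad
    O(j)=\{p_{S_j}\}\cup S_j.
  \]
  An open $U\in f(y)$ includes $S_j$ a.e., and each $e\in F$ lies in $S_j$
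  a.e., so $F\subseteq U$. Hence $f(y)\sqsubseteq v$, where $v$ is any
  ultrafilter containing all the sets $\{e\in F\mid c\in e\}$, $c\in C$. If
  $f$ is open, then $v=f(z)$ for some $z\in[O]$. Almost everywhere $z(j)$
  belongs to $F$, and hence to $S_j$. So the sets $e_j=z(j)$ witness $G(C)$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.2]{tcgs}}]
  Theorem~\ref{t:main} remains true if, instead of being $\Lt$-definable,
  $\K$ is closed under box powers, under ultrapowers, or under Alexandroff
  extensions.
\end{cor}

\begin{proof}
  Only sufficiency needs proof, so assume the four conditions of
  Theorem~\ref{t:main}. The quotient map from a box power to an ultrapower
  is an interior surjection. By this and Proposition~\ref{p:good}(1), we may
  assume that $\K$ is closed under Alexandroff extensions.

  Let $X\models\Log(\K)$ and take $(Y_i,h_i)$ from Lemma~\ref{l:approx}. Put
  $Y=\biguplus_iY_i$, $h(A)=\bigcup_ih_i(A)$ and $E_A=\bigcup_{i\ni A}Y_i$.
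  The sets $E_A$ are open, so the ultrafilters containing all of them form
  an open subset $W$ of $Y^*$. Define $f:W\to X^*$ by
  $f(w)=\{A\mid h(A)\in w\}$. By faithfulness, for each $v\in X^*$ the sets
  $h(A)$ $(A\in v)$ together with all the $E_{A'}$ have the finite
  intersection property. Hence $f$ is onto.

  Since $h(\C A)$ and $\C\,h(A)$ agree on $E_A$, we have $\C A\in f(w)$ iff
  $\C\,h(A)\in w$. By Lemma~\ref{l:order}, $f$ therefore preserves
  $\sqsubseteq$ and is continuous. If $f(w)\sqsubseteq v$, then each $h(A)$
  with $A\in v$ meets each open member of $w$. An ultrafilter $w'$
  containing all these sets satisfies $w\sqsubseteq w'$ and $f(w')=v$, so
  $f$ is open. Thus $Y$, $Y^*$, $W$, $X^*$ and $X$ belong to $\K$ in turn.
\end{proof}

\section{Discussion}\label{s:discussion}

Table~\ref{tab} sets the two proofs side by side. All that remains of
saturation is the choice $(*)$. Proposition~\ref{p:good}(2) shows that the
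saving is more than a matter of presentation. The argument of
\cite[Theorem 3.14]{tcgs} makes the natural map from an ordinary ultrapower
open, and for some spaces this forces the ultrafilter to be good. With
finitary functions, any ultrafilter containing the sets $\{i\mid a\in i\}$
will do.

\begin{table}[ht]
\caption{Ingredients of the two proofs}\label{tab}
\begin{center}\small
\begin{tabular}{p{.21\linewidth}|p{.38\linewidth}|p{.28\linewidth}}
  Task & In \cite{tcgs} & Here\\ \hline
  Using $\Log(\K)$ &
  an infinite diagram, with compactness and saturation for each point of $X$ &
  the formulas $\chi_x\wedge\Box\delta$ (Lemma~\ref{l:approx})\\[1mm]
  Staying in $\K$ &
  two-sorted models, base invariance, \L o\'s's theorem &
  one induction (Lemma~\ref{l:los})\\[1mm]
  Reaching $X^*$ &
  $\Lt$-saturated ultrapowers, from good ultrafilters &
  an unused coordinate (Theorem~\ref{t:limit})\\[1mm]
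  Characterizing modal formulas &
  a Hennessy--Milner theorem and compactness &
  Theorem~\ref{t:limit} again
\end{tabular}
\end{center}
\end{table}

We have considered only the basic modal language. It would be natural to try
the same construction on the extended languages of \cite[Section 5]{tcgs},
and on the reading of $\Diamond$ as the derived set operator.

\begin{thebibliography}{99}\small

\bibitem{aiello} M.~Aiello and J.~van Benthem. A modal walk through space.
\emph{J. Applied Non-Classical Logics} 12 (2002), 319--363.

\bibitem{vb93} J.~van Benthem. Modal frame classes revisited.
\emph{Fundamenta Informaticae} 18 (1993), 307--317.

\bibitem{bbi} G.~Bezhanishvili, N.~Bezhanishvili and R.~Iemhoff. Stable
canonical rules. \emph{J. Symbolic Logic} 81 (2016), 284--315.

\bibitem{tcgs} B.~ten Cate, D.~Gabelaia and D.~Sustretov. Modal languages
for topology: expressivity and definability. \emph{Ann. Pure Appl. Logic}
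159 (2009), 146--170. arXiv:math/0610357.

\bibitem{ck} C.~C. Chang and H.~J. Keisler. \emph{Model Theory}, third
edition. North-Holland, 1990.

\bibitem{fine} K.~Fine. Some connections between elementary and modal logic.
In \emph{Proc. Third Scandinavian Logic Symposium}, North-Holland, 1975,
15--31.

\bibitem{fz} J.~Flum and M.~Ziegler. \emph{Topological Model Theory}.
Lecture Notes in Mathematics 769, Springer, 1980.

\bibitem{gabelaia} D.~Gabelaia. \emph{Modal Definability in Topology}.
Master's thesis, University of Amsterdam, 2001.

\bibitem{goldblatt} R.~Goldblatt. Fine's theorem on first-order complete
modal logics. arXiv:1604.02196.

\bibitem{gt} R.~Goldblatt and S.~K. Thomason. Axiomatic classes in
propositional modal logic. In \emph{Algebra and Logic}, Lecture Notes in
Mathematics 450, Springer, 1975, 163--173.

\bibitem{keisler63} H.~J. Keisler. Limit ultrapowers. \emph{Trans. Amer.
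Math. Soc.} 107 (1963), 382--408.

\bibitem{kochen} S.~Kochen. Ultraproducts in the theory of models.
\emph{Ann. of Math.} 74 (1961), 221--261.

\bibitem{kunen} K.~Kunen. Ultrafilters and independent sets. \emph{Trans.
Amer. Math. Soc.} 172 (1972), 299--306.

\bibitem{nelson} E.~Nelson. Internal set theory: a new approach to
nonstandard analysis. \emph{Bull. Amer. Math. Soc.} 83 (1977), 1165--1198.

\bibitem{sustretov} D.~Sustretov. Hybrid definability in topological spaces.
ILLC preprint, University of Amsterdam, 2005.

\bibitem{yamamoto} K.~Yamamoto. Correspondence, canonicity, and model theory
for monotonic modal logics. arXiv:1904.12997.

\bibitem{zeng} Q.~Zeng. Goldblatt--Thomason theorems for finite-variable
modal languages. arXiv:2612.35917.

\end{thebibliography}

\end{document}
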